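\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Convex costs and singular targets]{The Monge problem in Wiener space:\\ convex costs and singular targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Monge problem on a separable Banach space for every lower semicontinuous convex cost, when both marginals are absolutely continuous with respect to a log-concave measure. For the Cameron--Martin norm of a Gaussian measure, the target may also be singular in finitely many directions. It cannot be arbitrary: for every source there is a target such that the unique optimal plan is not induced by a map.
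\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\|\cdot\|)$ be a separable Banach space. By a \emph{cost} we mean a convex lower semicontinuous function $h:X\to[0,+\infty]$. For $\mu,\nu\in\PP(X)$ we study the Monge problem
\begin{equation}\label{E:monge}
\inf_{T:\,T_\sharp\mu=\nu}\int_X h(T(x)-x)\,\mu(dx).
\end{equation}
Its relaxation is the minimization of $\I_h(\pi):=\int h(y-x)\,\pi(dx\,dy)$ over the set $\Pi(\mu,\nu)$ of plans with marginals $\mu$ and $\nu$. If an optimal plan has the form $(\Id,T)_\sharp\mu$, then $T$ solves \eqref{E:monge}. The main example is the Cameron--Martin norm $h=\|\cdot\|_H$ of a non-degenerate centred Gaussian measure $\gamma$, extended by $+\infty$ outside $H$.

We first review what is known. In $\R^d$ the Euclidean distance was treated in \cite{EG,CFM,TW,A}, crystalline norms in \cite{AKP} and general norms in \cite{CDP}; for convex costs see \cite{BB}. The outcome is that $\mu\ll\Leb^d$ suffices, whatever the target. In Wiener space, Feyel and \"Ust\"unel \cite{FU} proved the analogous statement for the quadratic cost $\|\cdot\|_H^2$ and $\mu\ll\gamma$.

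The distance $\|\cdot\|_H$ was treated by Cavalletti \cite{C}. Using the decomposition into transport rays of \cite{BC}, he obtained an invertible optimal map when the optimal cost is finite and both $\mu$ and $\nu$ are absolutely continuous with respect to $\gamma$. He observed that his estimates degenerate for singular targets, but this does not decide whether existence fails. Nolot adapted the method to certain strictly convex Sobolev norms on the classical Wiener space, and recorded the case of the uniform norm as open \cite{N1}. In \cite{N2} he treated the norm of a Hilbert space, for marginals of finite entropy with respect to a Gaussian measure whose covariance decays fast enough for the Lebesgue differentiation theorem to hold. That paper leaves open whether the associated secondary variational problem has a unique solution, and whether the target can be arbitrary.

\subsection{Overview of the paper}

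Put $T_t(x,y):=(1-t)x+ty$ and $\pi_t:=(T_t)_\sharp\pi$. Our first result removes from the theorem of \cite{C} every assumption on the cost except convexity and lower semicontinuity, and replaces $\gamma$ by any log-concave measure.

\begin{theorem}\label{T:1}
Let $\m\in\PP(X)$ be log-concave and let $h$ be a cost. Let $\mu,\nu\in\PP(X)$ satisfy $\mu,\nu\ll\m$, and assume that some plan in $\Pi(\mu,\nu)$ has finite cost.
\begin{enumerate}
\item There is an optimal plan induced by an invertible map. In particular \eqref{E:monge} has a solution.
\item Let $g:X\to[0,+\infty)$ be Lipschitz and strictly convex, with $\I_g$ finite on some optimal plan. Then $\I_g$ has exactly one minimizer $\pi$ among the optimal plans, and $\pi$ is induced by an invertible map. If $\mu\le M_0\m$ and $\nu\le M_1\m$, then $\pi_t\le M_0^{1-t}M_1^t\,\m$ for $0<t<1$.
\end{enumerate}
\end{theorem}

This covers the uniform norm on the classical Wiener space, and it answers the uniqueness question of \cite{N2}. It also allows any closed convex constraint on the displacement.

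The other two results concern the hypothesis $\nu\ll\gamma$ for the Cameron--Martin norm. Let $P_k:X\to\R^k$ denote the first $k$ Gaussian coordinates, and let $\gamma=\gamma_k\otimes\gamma_k^\perp$ be the corresponding splitting (Section \ref{S:wiener}). First, the hypothesis can be weakened.

\begin{theorem}\label{T:2}
Let $h=\|\cdot\|_H$, and let $\mu,\nu\in\PP(X)$ be joined by a plan of finite cost. Assume that $\mu\ll\gamma$ and
\begin{equation}\label{E:target}
\nu\ll\sum_{k\ge1}2^{-k}\,\eta_k\otimes\gamma_k^\perp\qquad\text{for some }\eta_k\in\PP(\R^k).
\end{equation}
Then \eqref{E:monge} has a solution. More precisely, for every Lipschitz strictly convex $g\ge0$, the minimizer of $\I_g$ among the optimal plans is unique and is induced by a map.
\end{theorem}

The measures $\eta_k$ are arbitrary. For instance, $\nu$ may have a density with respect to the law of a Brownian bridge, or of a Brownian motion conditioned to have any given joint law at finitely many times.

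Second, the hypothesis cannot be dropped, in contrast with both the finite dimensional and the quadratic case. No condition on the source makes up for it.

\begin{theorem}\label{T:3}
Let $\dim X=\infty$, $h=\|\cdot\|_H$ and $\ve>0$. For every $\mu\in\PP(X)$ there is $\nu\in\PP(X)$, singular with respect to $\mu$, with the following properties.
\begin{enumerate}
\item There is exactly one optimal plan. It is concentrated on $\{\|x-y\|_H\le\ve\}$, and it sends $\mu$-a.e. point to two distinct points.
\item If $\mu\ll\gamma$, the infimum in \eqref{E:monge} equals the cost of this plan and is not attained.
\end{enumerate}
If $\mu=\gamma$ and $1\le M_d\to+\infty$ is a given sequence, one can require in addition that:
\begin{enumerate}
\setcounter{enumi}{2}
\item $(P_d)_\sharp\nu\le M_d\,\gamma_d$ for every $d$;
\item for some $v\in H$, the image of $\nu$ in $X/\R v$ is absolutely continuous with respect to the image of $\gamma$.
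\end{enumerate}
\end{theorem}

If (3) holds with a bounded sequence then $\nu\ll\gamma$. So, for nondecreasing $M_d$, a bound of this form guarantees existence exactly when $M_d$ is bounded. Condition \eqref{E:target} holds when the \emph{conditional} laws of the remaining coordinates, given the first $k$, are absolutely continuous. By (4), absolute continuity of a \emph{marginal} of codimension one is not enough. We do not characterize all the singular targets for which \eqref{E:monge} is solvable.

The existence proofs use neither a disintegration along rays nor a differentiation theorem. For Theorem \ref{T:1} the scheme is:
\begin{enumerate}
\item select optimal plans whose trajectories never collide;
\item show that between measures of bounded density some selected plan has interpolations of bounded density;
\item conclude that a plan which splits mass would fit two copies of a set into the room available for one.
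\end{enumerate}
The selection by a secondary cost comes from \cite{AKP,CDP}, and was used in infinite dimensions in \cite{N2}. The second point rests on McCann's Jacobian inequality \cite{M}, whose independence of the dimension is also the key to \cite{C}. The third is Gigli's argument for the squared distance in non-branching spaces \cite{G}; see also \cite{RS,CH}. What makes the combination work is that the secondary cost can take the place of non-branching. Theorem \ref{T:2} needs a different estimate, in which the Jacobian is computed starting from the target. Theorem \ref{T:3} comes from the distance to a product of finer and finer lattices, for which almost every point is the initial point of its ray. Disjoint segments whose endpoints have positive measure exist already in $\R^3$ \cite{L,AKP}, but there they cannot be the rays of a Euclidean transport problem.

\subsection{Structure of the paper}

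Sections \ref{S:prel} and \ref{S:wiener} collect standard tools. In Section \ref{S:second} we introduce the secondary problem, and in Section \ref{S:graph} we show that its solutions are maps under two assumptions on the reference measure. Section \ref{S:approx} reduces these assumptions to finite dimensional estimates, which are proved in Section \ref{S:finite}. Theorems \ref{T:1} and \ref{T:2} are proved in Section \ref{S:solution}, and Theorem \ref{T:3} in Section \ref{S:counter}. Section \ref{S:notation} lists the notation.

\section{Preliminaries}\label{S:prel}

\subsection{Measures and plans}

A \emph{plan} is a finite positive Borel measure $\pi$ on $X\times X$; its marginals are $\pi_0$ and $\pi_1$. It is \emph{optimal} if $\I_h(\pi)$ is finite and minimal in $\Pi(\pi_0,\pi_1)$. The set $\Pi(\mu,\nu)$ is weakly compact and $\I_h$ is lower semicontinuous. If $\pi$ is optimal, so is every plan $\sigma\le\pi$: a better competitor $\sigma'$ for $\sigma$ would give the better competitor $\pi-\sigma+\sigma'$ for $\pi$. A map $T$ is \emph{invertible} if $T'\circ T=\Id$ $\mu$-a.e. for some Borel map $T'$.

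We will use three elementary facts.
\begin{itemize}
\item[(F1)] Let $\lambda$ be finite on bounded sets. If $\sigma^n\to\sigma$ weakly, $\sigma^n\le C_n\lambda$ and $C_n\to C$, then $\sigma\le C\lambda$. (Test on open sets and use outer regularity.)
\item[(F2)] Let $\zeta_1,\zeta_2,\dots\in X^*$ separate points and put $\Phi_d=(\zeta_1,\dots,\zeta_d)$. If $\sigma,\lambda$ are finite and $(\Phi_d)_\sharp\sigma\le(\Phi_d)_\sharp\lambda$ for all $d$, then $\sigma\le\lambda$. (Use the monotone class theorem.)
\item[(F3)] If $\Phi,\Psi:X\to\R^d$ are Borel, every $\bar\pi\in\Pi(\Phi_\sharp\mu,\Psi_\sharp\nu)$ has a \emph{lift} $\pi\in\Pi(\mu,\nu)$ with $(\Phi\times\Psi)_\sharp\pi=\bar\pi$. (Integrate the products of the conditional measures against $\bar\pi$.)
\end{itemize}

We also need the following consequence of Kellerer's duality theorem \cite{K}; see \cite[Section 2]{BGMS}.

\begin{theorem}\label{T:kellerer}
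Let $\pi$ be a finite measure on a Polish space $Z$ and let $N\subset Z\times Z$ be Borel. If $\Theta(N)=0$ for all $\Theta\in\Pi(\pi,\pi)$, then $\pi$ is concentrated on a Borel set $\Gamma$ with $(\Gamma\times\Gamma)\cap N=\emptyset$.
\end{theorem}

\subsection{Log-concave measures}

A measure $\m\in\PP(X)$ is \emph{log-concave} if $\m((1-t)A+tB)\ge\m(A)^{1-t}\m(B)^t$ for compact $A,B$ and $0<t<1$. Gaussian measures are examples. By Borell's theorem \cite{B1,B2}, the image of $\m$ under a continuous linear map into $\R^d$ has a log-concave density with respect to Lebesgue measure on the affine hull of its support.

\subsection{Potentials and change of variables}\label{Ss:area}

Let $c$ be continuous on $\R^d\times\R^d$, and let $\pi$ minimize $\int c\,d\pi$ between compactly supported $\mu$ and $\nu$. By Kantorovich duality \cite[Theorem 5.10]{V}, there is a continuous $\psi$ such that the minimum
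\[
\varphi(x):=\min_{y\in\spt\nu}\{c(x,y)-\psi(y)\}
\]
is attained at $y$ whenever $(x,y)\in\spt\pi$. The same holds with the roles of $x$ and $y$ exchanged, and $\spt\pi$ is $c$-cyclically monotone.

By Alexandrov's theorem \cite[Theorem 14.25]{V}, a locally semiconcave function $\varphi$ has a second order Taylor expansion at a.e. point. At such a point $\nabla\varphi$ is differentiable relative to its domain, with symmetric derivative $D^2\varphi$. We call these points \emph{regular}.

Finally, let $\lambda=w\Leb^d$, let $\Sigma\subset\R^d$ be Borel, and let $F:\Sigma\to\R^d$ be differentiable relative to $\Sigma$ at each point. Then $\Sigma$ is a countable union of Borel sets on which $F$ is Lipschitz. Hence the area formula \cite[3.2.5]{F} gives, for Borel $E\subset\Sigma$,
\begin{equation}\label{E:area}
\lambda(F(E))\le\int_E w(F(x))\,|\det DF(x)|\,dx,
\end{equation}
with equality if $F$ is injective on $E$.

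\section{The abstract Wiener space}\label{S:wiener}

We refer to \cite{Bo} for this section. Let $\dim X=\infty$, and let $\gamma$ be a non-degenerate centred Gaussian measure on $X$. Its Cameron--Martin space $H$ is continuously embedded in $X$.

Fix functionals $\hat e_i\in X^*$ which are orthonormal in $L^2(\gamma)$ and separate the points of $X$. By the Gram--Schmidt procedure, any finite orthonormal family in $X^*$ extends to such a sequence. There is an orthonormal basis $(e_i)$ of $H$ with $\hat e_i=\langle e_i,\cdot\rangle_H$ on $H$. With $P_d:=(\hat e_1,\dots,\hat e_d)$ we have
\[
\|v\|_H=\sup_d|P_dv|\qquad\text{for all }v\in X,
\]
so $\|\cdot\|_H$ is a cost. Using $e_1,\dots,e_k$ we identify $X$ with $\R^k\times\ker P_k$. Then $\gamma=\gamma_k\otimes\gamma_k^\perp$, where $\gamma_k$ is the standard Gaussian measure on $\R^k$. The measure
\[
\lambda_k:=\Leb^k\otimes\gamma_k^\perp
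\]
is equivalent to $\gamma$, and is finite on sets where $P_k$ is bounded.

\section{The secondary variational problem}\label{S:second}

Fix a cost $h$ and a Lipschitz strictly convex function $g\ge0$. Such functions exist: if $\ell_1,\ell_2,\dots$ lie in the unit ball of $X^*$ and separate points, take $g=\sum_i2^{-i}(1+\ell_i^2)^{1/2}$.

\begin{definition}
A plan is \emph{minimal} if it is optimal, $\I_g$ is finite on it, and it minimizes $\I_g$ among the optimal plans with the same marginals. A plan $\pi$ is \emph{locally minimal} if it is optimal and every compactly supported plan $\sigma\le\pi$ is minimal.
\end{definition}

\begin{lemma}\label{L:exist}
Minimal plans are locally minimal. If $\I_g$ is finite on some optimal plan in $\Pi(\mu,\nu)$, then $\Pi(\mu,\nu)$ contains a minimal plan. If $\Pi(\mu,\nu)$ contains a plan of finite cost and one of $\mu,\nu$ has bounded support, then it contains a locally minimal plan.
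\end{lemma}

\begin{proof}
The first claim follows by considering the competitors $\pi-\sigma+\sigma'$. The second holds because the optimal plans form a compact set. If $\spt\mu$ is bounded, the function $g(y-x)-g(y)$ is bounded and continuous on $\spt\mu\times X$. Let $\pi$ minimize its integral among the optimal plans. The same competitors show that $\pi$ is locally minimal, because $g(y)$ has the same finite integral under $\sigma$ and $\sigma'$. If $\spt\nu$ is bounded, use $g(y-x)-g(-x)$.
\end{proof}

Given two pairs $(x,y),(x',y')$ and a function $f$, write
\[
\Delta f:=f(y'-x)+f(y-x')-f(y-x)-f(y'-x').
\]
A set $\Gamma\subset\{h(y-x)<+\infty\}$ is \emph{monotone} if $\Delta h\ge0$ for any two of its pairs. It is \emph{non-crossing} if $T_t$ is injective on $\Gamma$ for every $t\in(0,1)$.

Suppose that two distinct pairs satisfy $T_t(x,y)=T_t(x',y')$ with $0<t<1$. Then $v=y-x$ and $v'=y'-x'$ are distinct, and
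\begin{equation}\label{E:swap}
y'-x=tv+(1-t)v',\qquad y-x'=(1-t)v+tv'.
\end{equation}
Hence $\Delta f\le0$ for every convex $f$ that is finite at $v$ and $v'$, and $\Delta f<0$ if $f$ is strictly convex.

\begin{lemma}\label{L:cross}
An optimal plan is concentrated on a monotone Borel set. A locally minimal plan is concentrated on a non-crossing Borel set.
\end{lemma}

\begin{proof}
Let $\pi$ be locally minimal. Let $N$ be the set of couples of pairs of finite cost with $\Delta h\le0$ and $\Delta g<0$. Suppose that some element of $\Pi(\pi,\pi)$ charges $N$, and let $\Theta\ne0$ be its restriction to a compact subset of $N$. The plans
\[
\sigma=\tfrac12\big((x,y)_\sharp\Theta+(x',y')_\sharp\Theta\big),\qquad
\sigma'=\tfrac12\big((x,y')_\sharp\Theta+(x',y)_\sharp\Theta\big)
\]
have compact support and the same marginals. Moreover $\sigma\le\pi$, $\I_h(\sigma')\le\I_h(\sigma)$ and $\I_g(\sigma')<\I_g(\sigma)$, which is a contradiction. So Theorem \ref{T:kellerer} applies. By \eqref{E:swap}, the set it provides is non-crossing once the pairs of infinite cost are removed.

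For the first claim, repeat the argument with the condition $\Delta h<0$.
\end{proof}

\begin{lemma}\label{L:line}
Let $h$ be $\|\cdot\|_H$ or a Euclidean norm, and let $(x,y),(x',y')$ belong to a monotone set, with $x\ne y$. If $z\in\,]x,y[\,\cap\,[x',y']$, then $y'\in z+[0,+\infty)(y-x)$.
\end{lemma}

\begin{proof}
We have $h(y'-x)\le h(y'-z)+h(z-x)$ and $h(y-x')\le h(y-z)+h(z-x')$. The sum of these inequalities is $\Delta h\le0$, so both are equalities. Since the norm is Hilbertian and $z\ne x$, the vector $y'-z$ is a nonnegative multiple of $z-x$.
\end{proof}

\section{Concentration on a graph}\label{S:graph}

Write $\pi=\int\delta_x\otimes\pi^x\,\pi_0(dx)$. If $\pi$ is not induced by a map, then $\pi^x$ fails to be a Dirac mass on a set of positive measure. The $\ell_i$ separate points, so there are $i$ and $q\in\mathbb Q$ such that, with $B_1=\{\ell_i<q\}$ and $B_2=\{\ell_i>q\}$,
\begin{equation}\label{E:split}
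\pi_0(A^*)>0,\qquad A^*:=\{x:\pi^x(B_1)>0,\ \pi^x(B_2)>0\}.
\end{equation}
We exclude this under each of two assumptions.

\begin{assumption}\label{A:1}
The measure $\m\in\PP(X)$ has the following property, for all $h$ and $g$. If $\mu\le M_0\m$ and $\nu\le M_1\m$ are compactly supported and joined by a plan of finite cost, then some minimal plan $\tau\in\Pi(\mu,\nu)$ satisfies
\begin{equation}\label{E:bound}
\tau_t\le M_0^{1-t}M_1^t\,\m\qquad(0<t<1).
\end{equation}
\end{assumption}

\begin{proposition}\label{P:graph1}
Under Assumption \ref{A:1}, every locally minimal plan $\pi$ with $\pi_0,\pi_1\ll\m$ is induced by an invertible map.
\end{proposition}

\begin{proof}
Write $\pi_0=\rho_0\m$ and $\pi_1=\rho_1\m$, and suppose that \eqref{E:split} holds.

{\it Step 1.} Up to a $\pi_1$-null set, $B_j$ is an increasing union of compact sets on which $\rho_1$ is bounded. Hence there are such sets $K_j\subset B_j$, a number $\delta>0$ and a compact set $A$ with $\m(A)>0$, such that $\rho_0(x)\pi^x(K_j)\ge\delta$ for $x\in A$ and $j=1,2$. Put
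\[
\sigma^j:=\frac{1_A(x)\,1_{K_j}(y)}{\rho_0(x)\,\pi^x(K_j)}\,\pi .
\]
Then $\sigma^j_0=\m\llcorner_A$, and $\sigma^j_1\le M\m$ for some $M$. Since $\delta(\sigma^1+\sigma^2)\le\pi$, the plans $\sigma^1$, $\sigma^2$ and $\sigma^1+\sigma^2$ are minimal.

{\it Step 2.} Assumption \ref{A:1} gives minimal plans $\tau^j$ with the marginals of $\sigma^j$ and with $\tau^j_t\le M^t\m$. The functionals $\I_h$ and $\I_g$ take the same values on $\tau^j$ as on $\sigma^j$. Therefore $\tau^1+\tau^2$ is minimal, and by Lemma \ref{L:cross} it is concentrated on a non-crossing set. As $K_1\cap K_2=\emptyset$, the measures $\tau^1_t$ and $\tau^2_t$ are mutually singular for $0<t<1$. Thus
\[
\tau^1_t+\tau^2_t\le M^t\m .
\]
Letting $t\to0$ and using (F1), we get $2\,\m\llcorner_A\le\m$, which is absurd. So $\pi$ is induced by a map.

{\it Step 3.} The image of $\pi$ under $(x,y)\mapsto(y,x)$ is locally minimal for $h(-\,\cdot)$ and $g(-\,\cdot)$. It is therefore also induced by a map, which is the required inverse.
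\end{proof}

For the Cameron--Martin norm a cruder bound is enough.

\begin{assumption}\label{A:2}
The following holds for $h=\|\cdot\|_H$. Let $k\ge2$, and let $\eta$ be a finite measure on $\R^k$. Let $\mu\le\lambda_k$ and $\nu\le\eta\otimes\gamma_k^\perp$ be nonzero, compactly supported and joined by a plan of finite cost. Suppose that, for some $R>0$,
\begin{equation}\label{E:annulus}
R<|P_kx-P_ky|<2R
\end{equation}
on $\spt\mu\times\spt\nu$. Then there are an optimal plan $\tau\in\Pi(\mu,\nu)$, a nonzero plan $\tau'\le\tau$ and a constant $C$ such that $\tau'_t\le C\lambda_k$ for $0<t\le1/2$.
\end{assumption}

\begin{proposition}\label{P:graph2}
Let $h=\|\cdot\|_H$. Under Assumption \ref{A:2}, every minimal plan $\pi$ such that $\pi_0\ll\gamma$ and $\pi_1$ satisfies \eqref{E:target} is induced by a map.
\end{proposition}

\begin{proof}
Suppose that \eqref{E:split} holds.

{\it Step 1.} By \eqref{E:target}, $\pi_1$ is concentrated on a countable union of Borel sets $D$, each satisfying $\pi_1\llcorner_D\le\eta\otimes\gamma_k^\perp$ for some $k$ and some finite $\eta$. Here $k$ can be increased at will, since $\eta\otimes\gamma_k^\perp=(\eta\otimes\gamma_1)\otimes\gamma_{k+1}^\perp$. The restriction of $\pi$ to $A^*\times X$ is not concentrated on the diagonal. Hence, for one such $D$ and some $k\ge2$,
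\[
\pi\big(\{x\in A^*,\ y\in D,\ P_kx\ne P_ky\}\big)>0 .
\]
Localizing to a product of small balls and using inner regularity, we find compact sets $A\subset A^*$ and $K\subset D$ with $\pi(A\times K)>0$, such that \eqref{E:annulus} holds on $A\times K$ for some $R$, and $d\pi_0/d\lambda_k$ is positive and bounded on $A$.

For small $c\in(0,1)$, Assumption \ref{A:2} applies to the marginals of $\sigma=c\,\pi\llcorner_{A\times K}$. Let $\tau,\tau',C$ be as given there. The plan $\pi+\tau$ has the same marginals and cost as $\pi+\sigma\le2\pi$, so it is optimal. By Lemma \ref{L:cross} it is concentrated on a monotone set $\Gamma'$, and $\pi$ is concentrated on a non-crossing set $\Gamma\subset\Gamma'$. Let $A_0$ be the set of $x\in A$ with $(\delta_x\otimes\pi^x)(\Gamma)=1$. Then $\lambda_k(A\setminus A_0)=0$.

{\it Step 2.} We claim that for $(x,y)\in\Gamma'$ with $x\ne y$, the segment $]x,y[$ contains at most one point of $A_0$. Order the line through $x$ and $y$, and suppose that $x'<x''$ are two such points. For $j=1,2$ there are $y_j',y_j''\in B_j$ with $(x',y_j'),(x'',y_j'')\in\Gamma$. By Lemma \ref{L:line} these four points lie on the line. The sets $B_1,B_2$ meet the line in disjoint intervals, and we may assume that $B_1$ comes first. Then $x'<x''$ and $y_2'>y_1''$. Hence $T_t(x',y_2')=T_t(x'',y_1'')$ for some $t\in(0,1)$, which is impossible in $\Gamma$.

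{\it Step 3.} By Step 2 and Fubini's theorem, $\tau'_t(A_0)=0$ for a.e. $t\in(0,1/2)$. For these $t$ we have $\tau'_t\le C\lambda_k\llcorner_{X\setminus A}$. By (F1) the same bound holds for $\tau'_0$. But $\tau'_0$ is nonzero and concentrated on $A$, a contradiction.
\end{proof}

Step 3 is a form of the argument used for initial points in \cite{C}.

\section{Two approximation results}\label{S:approx}

We derive both assumptions from Theorems \ref{T:fin1} and \ref{T:fin2} below, whose proofs do not depend on this section.

\begin{theorem}\label{T:app1}
Every log-concave $\m\in\PP(X)$ satisfies Assumption \ref{A:1}.
\end{theorem}

\begin{proof}
{\it Step 1.} We show that for any cost $f$, some minimizer of $\I_f$ in $\Pi(\mu,\nu)$ satisfies \eqref{E:bound}.

By the Hahn--Banach theorem and the Lindel\"of property, $f=\sup_i(\zeta_i+c_i)$ for a sequence $\zeta_i\in X^*$ and constants $c_i$. Allowing $c_i=-\infty$, we may assume that the $\zeta_i$ separate points. Let $\Phi_n=(\zeta_1,\dots,\zeta_n)$ and
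\[
f_n(z)=\max\{0,z_1+c_1,\dots,z_n+c_n\},\qquad z\in\R^n,
\]
so that $f_n\circ\Phi_n\nearrow f$. Mollifying $f_n$ and adding a small multiple of $|z|^2$, we get a smooth uniformly convex $\tilde f_n$ with $|\tilde f_n-f_n|\le1/n$ on the compact set $\Phi_n(\spt\nu-\spt\mu)$.

Take an optimal plan for $\tilde f_n$ between $(\Phi_n)_\sharp\mu$ and $(\Phi_n)_\sharp\nu$, and lift it to $\tau^n\in\Pi(\mu,\nu)$. Apply Theorem \ref{T:fin1} in the affine hull of the support of $(\Phi_n)_\sharp\m$. For $d\le n$ it gives
\[
(\Phi_d)_\sharp\tau^n_t\le M_0^{1-t}M_1^t\,(\Phi_d)_\sharp\m .
\]
Also, for every $\sigma\in\Pi(\mu,\nu)$ and $d\le n$,
\[
\I_{f_d\circ\Phi_d}(\tau^n)\le\I_{f_n\circ\Phi_n}(\tau^n)\le\I_f(\sigma)+2\mu(X)/n .
\]
Let $\tau$ be a limit point of $(\tau^n)$. It satisfies \eqref{E:bound} by (F1) and (F2). Letting $n\to\infty$ and then $d\to\infty$ gives $\I_f(\tau)\le\I_f(\sigma)$.

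{\it Step 2.} Let $\tau^\ve$ be the plan given by Step 1 for $f=h+\ve g$. Let $\sigma\in\Pi(\mu,\nu)$ be optimal for $h$; note that $\I_g(\sigma)<+\infty$ because the supports are compact. We have
\[
\I_h(\tau^\ve)+\ve\I_g(\tau^\ve)\le\I_h(\sigma)+\ve\I_g(\sigma),\qquad \I_h(\sigma)\le\I_h(\tau^\ve).
\]
Hence $\I_g(\tau^\ve)\le\I_g(\sigma)$, and $\I_h(\tau^\ve)\to\I_h(\sigma)$ as $\ve\to0$. By lower semicontinuity every limit point of $\tau^\ve$ is minimal, and by (F1) it satisfies \eqref{E:bound}.
\end{proof}

\begin{theorem}\label{T:app2}
The Gaussian measure $\gamma$ satisfies Assumption \ref{A:2}.
\end{theorem}

\begin{proof}
We may assume that $\eta$ is concentrated on the compact set $P_k(\spt\nu)$. For $n>k$, let $q_n$ be a Borel map of this set into itself, with finite range and $|q_n(b)-b|\le1/n$. On $\spt\nu$ put
\[
\tilde P_n:=(q_n\circ P_k,\hat e_{k+1},\dots,\hat e_n),
\]
so that $|\tilde P_n-P_n|\le1/n$. The measures $(P_n)_\sharp\mu$, $(\tilde P_n)_\sharp\nu$ and $(q_n)_\sharp\eta$ satisfy the hypotheses of Theorem \ref{T:fin2}. Apply it to an optimal plan, with $L=1+2\eta(\R^k)/\mu(X)$, and lift the result. We get $\tau^n\in\Pi(\mu,\nu)$ and a restriction $\tau'^n\le\tau^n$ of mass at least $\mu(X)/2$, such that
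\[
\big(T_t\circ(P_n\times\tilde P_n)\big)_\sharp\tau'^n\le2^kL\,\Leb^k\otimes\gamma_{n-k}\qquad(0<t\le1/2).
\]
Moreover, for $\sigma\in\Pi(\mu,\nu)$ and $d\le n$,
\[
\int|P_d(y-x)|\,d\tau^n\le\int\|y-x\|_H\,d\sigma+2\mu(X)/n .
\]
Along a subsequence, $\tau^n\to\tau$ and $\tau'^n\to\tau'$ with $0\ne\tau'\le\tau$. The last inequality shows that $\tau$ is optimal.

Fix $d>k$. The first $d$ components of $T_t\circ(P_n\times\tilde P_n)$ converge uniformly to $P_d\circ T_t$. So (F1) gives $(P_d)_\sharp\tau'_t\le2^kL\,(P_d)_\sharp\lambda_k$. Now apply (F2), with $\lambda_k$ restricted to a set $\{|P_k|\le N\}$ containing $\spt\tau'_t$. We conclude that $\tau'_t\le2^kL\lambda_k$.
\end{proof}

\section{Finite dimensional estimates}\label{S:finite}

The first estimate is the displacement convexity argument of \cite{M}, in the form we need.

\begin{theorem}\label{T:fin1}
Let $\lambda=w\Leb^d$ with $w$ log-concave, and let $f$ be smooth on $\R^d$ with $D^2f\ge\delta\,\Id$ for some $\delta>0$. Let $\mu\le M_0\lambda$ and $\nu\le M_1\lambda$ have compact support. If $\pi\in\Pi(\mu,\nu)$ is optimal for $f$, then $\pi_t\le M_0^{1-t}M_1^t\lambda$ for $0<t<1$.
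\end{theorem}

\begin{proof}
{\it Step 1.} The potential $\varphi(x)=\min_{y\in\spt\nu}\{f(y-x)-\psi(y)\}$ is locally semiconcave. Let $\Sigma\subset\spt\mu$ be a Borel set of regular points of full $\mu$-measure. For each $x\in\Sigma$ there is $y$ with $(x,y)\in\spt\pi$, and for any such $y$ the function $f(y-\cdot)-\varphi$ has a minimum at $x$. Therefore
\[
y=F(x):=x+(\nabla f)^{-1}(-\nabla\varphi(x)),\qquad D^2\varphi(x)\le Q:=D^2f(y-x).
\]
The matrix $DF(x)=Q^{-1}(Q-D^2\varphi(x))$ is similar to a nonnegative symmetric matrix. Its eigenvalues $\alpha_i$ are thus nonnegative.

{\it Step 2.} Put $F_t=(1-t)\Id+tF$ and $J_t=w(F_t)\det DF_t$. From $1-t+t\alpha_i\ge\alpha_i^t$ and the log-concavity of $w$ we get $J_t\ge J_0^{1-t}J_1^t$. Write $\mu=\rho\Leb^d$, so that $\rho\le M_0J_0$ a.e. on $\Sigma$. For Borel $E\subset\Sigma$, \eqref{E:area} gives
\[
\mu(E)\le\nu(F(E))\le M_1\int_EJ_1\,dx .
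\]
Hence $\rho\le M_1J_1$, and so $\rho\le M_0^{1-t}M_1^tJ_t$, a.e. on $\Sigma$.

{\it Step 3.} The support of $\pi$ is monotone for the strictly convex cost $f$. By \eqref{E:swap}, $F_t$ is injective on $\Sigma$. The equality case of \eqref{E:area} now gives, for Borel $U$,
\[
\pi_t(U)\le M_0^{1-t}M_1^t\int_{\Sigma\cap F_t^{-1}(U)}J_t\,dx\le M_0^{1-t}M_1^t\,\lambda(U).\qedhere
\]
\end{proof}

In the second estimate the constants depend neither on $m$ nor on the number of atoms of $\eta$.

\begin{theorem}\label{T:fin2}
Let $k\ge2$, $m\ge1$, and let $\eta$ be a finite measure on $\R^k$ with finite support. Let $\mu\le\Leb^k\otimes\gamma_m$ and $\nu\le\eta\otimes\gamma_m$ have compact support, with $R<|a-b|<2R$ for all $(a,z)\in\spt\mu$ and $(b,y)\in\spt\nu$. Let $\pi\in\Pi(\mu,\nu)$ be optimal for the Euclidean norm, and let $L\ge1$. Then $\pi$ has a restriction $\pi'$ such that $\pi-\pi'$ has mass at most $\eta(\R^k)/L$ and
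\[
\pi'_t\le2^kL\,\Leb^k\otimes\gamma_m\qquad(0<t\le1/2).
\]
\end{theorem}

\begin{proof}
In Steps 1--3 we fix one of the finitely many first components $b$ of points of $\spt\nu$. Call $(a,z)$ a \emph{partner} of $y\in\R^m$, at \emph{height} $r=|a-b|$, if $((a,z),(b,y))\in\spt\pi$. Let $f(v)=\sqrt{1+|v|^2}$ on $\R^m$. Its gradient is a diffeomorphism onto the open unit ball.

{\it Step 1.} By duality there is a continuous $\varphi$ such that the minimum
\[
\psi(y)=\min_{(a,z)\in\spt\mu}\Big\{\sqrt{|a-b|^2+|z-y|^2}-\varphi(a,z)\Big\}
\]
is attained at every partner of $y$. Since $|a-b|>R$, the function $\psi$ is semiconcave. Let $\Sigma$ be a Borel set of regular points, contained in $\{y:(b,y)\in\spt\nu\}$ and of full Lebesgue measure in it.

Every $y\in\Sigma$ has a partner. If $(a,z)$ is one, at height $r$, then $rf((z-\cdot)/r)-\psi$ has a minimum at $y$. Hence
\[
z=Z_r(y),\qquad\text{where}\quad Z_s(y):=y+sV(y),\quad V:=(\nabla f)^{-1}(-\nabla\psi),
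\]
and $D^2\psi(y)\le Q/r$ with $Q=D^2f(V(y))$. So $DV(y)=-Q^{-1}D^2\psi(y)$ has real eigenvalues, all at least $-1/r$. It follows that the Gaussian Jacobian
\[
J_s(y):=\det(\Id+sDV(y))\,\exp\Big(\frac{|y|^2-|Z_s(y)|^2}{2}\Big)
\]
is a nonnegative log-concave function of $s\in[0,r]$, with $J_0=1$.

{\it Step 2.} Let $y,y'\in\Sigma$ have partners $(a,z),(a',z')$ at heights $r,r'>s>0$, and suppose that $Z_s(y)=Z_s(y')$. We claim that $y=y'$. The distance from $(a,z)$ to a point $(b,\cdot)$ depends on $a$ only through $r$. So the pairs $((r,z),(0,y))$ and $((r',z'),(0,y'))$ form a monotone set in $\R\times\R^m$. Their open segments share the point $(s,Z_s(y))$. By Lemma \ref{L:line}, $(0,y')$ lies on the line through $(r,z)$ and $(0,y)$, which proves the claim.

In particular $Z_R$ is injective on $\Sigma$, and \eqref{E:area} gives $\int_\Sigma J_R\,d\gamma_m\le1$. Thus the set $G_b:=\{y\in\Sigma:J_R(y)\le L\}$ satisfies
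\begin{equation}\label{E:loss}
\nu\big(\{b\}\times(\R^m\setminus G_b)\big)\le\eta(\{b\})/L .
\end{equation}
Let $y\in G_b$ have a partner at height $r$. Log-concavity gives $J_r(y)\le J_R(y)^{r/R}\le L^2$ and $J_r(y)^{1-t}\le J_{(1-t)r}(y)$. Therefore
\begin{equation}\label{E:jac}
J_r(y)\le L\,J_{(1-t)r}(y)\qquad(0<t\le1/2).
\end{equation}

{\it Step 3.} Let $\pi^b$ be the restriction of $\pi$ to the pairs with target in $\{b\}\times G_b$. Disintegrate it with respect to Lebesgue measure in the variable $a$, as $\pi^b=\int\pi^{b,a}\,da$. For a.e. $a$, the $z$-marginal of $\pi^{b,a}$ is at most $\gamma_m$. Moreover, with $r=|a-b|$, the measure $\pi^{b,a}$ is concentrated on $\{z=Z_r(y),\ y\in E_a\}$, where $E_a$ is the set of $y\in G_b$ of which $(a,Z_r(y))$ is a partner. The map $T_t$ sends such a pair to $((1-t)a+tb,\,Z_{(1-t)r}(y))$.

Let $U\subset\R^m$ be Borel and put $E=E_a\cap Z_{(1-t)r}^{-1}(U)$. By Step 2, $Z_{(1-t)r}$ is injective on $E$. So \eqref{E:area} and \eqref{E:jac} yield
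\[
\pi^{b,a}(\{y\in E\})\le\gamma_m(Z_r(E))\le\int_EJ_r\,d\gamma_m\le L\int_EJ_{(1-t)r}\,d\gamma_m\le L\gamma_m(U).
\]
Integrating in $a$, we obtain $\pi^b_t\le(1-t)^{-k}L\,\Leb^k\otimes\gamma_m$.

{\it Step 4.} Put $\pi'=\sum_b\pi^b$. The bound on the lost mass follows from \eqref{E:loss}. It remains to show that the measures $\pi^b_t$ are mutually singular. Since $k\ge2$, we may discard the pairs for which $a$ lies on a line through two of the points $b$. Suppose that two of the remaining pairs of $\spt\pi$, with targets over $b\ne b'$, have the same image under $T_t$. By Lemma \ref{L:line}, the source of the first pair and the two targets are collinear. Then so are $a,b,b'$, which has been excluded.
\end{proof}

\section{Solution}\label{S:solution}

\begin{proof}[Proof of Theorem \ref{T:1}]
By Theorem \ref{T:app1} and Proposition \ref{P:graph1}, every locally minimal plan whose marginals are absolutely continuous with respect to $\m$ is induced by an invertible map.

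{\it Step 1.} We prove (2). A minimal plan $\pi$ exists by Lemma \ref{L:exist}, and it is induced by an invertible map. The average of two minimal plans is minimal, hence induced by a map, so the two plans coincide.

Now let $\mu\le M_0\m$ and $\nu\le M_1\m$. The restriction of $\pi$ to a compact set is the unique minimal plan between its marginals. By Theorem \ref{T:app1} it satisfies \eqref{E:bound}. Exhausting $\pi$ by compact sets, we get the same bound for $\pi$.

{\it Step 2.} We prove (1), where $\I_g$ may be infinite on all optimal plans. Let $X_j=\{j\le\|x\|<j+1\}$ for $j\ge0$. Split an optimal plan into its restrictions to the sets $X_j\times X$. By Lemma \ref{L:exist}, we can replace each piece by a locally minimal plan with the same marginals. This does not change the cost. The new pieces are induced by maps and have disjoint sources, so their sum is an optimal plan $(\Id,T)_\sharp\mu$.

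Split this plan into its restrictions to the sets $X\times X_j$. These have disjoint sources $T^{-1}(X_j)$ and disjoint bounded targets $X_j$. Replace each of them by a locally minimal plan. The new pieces are induced by invertible maps, and therefore so is their sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Since $g\le C(1+\|\cdot\|_H)$, Lemma \ref{L:exist} provides a minimal plan. By Theorem \ref{T:app2} and Proposition \ref{P:graph2}, every minimal plan in $\Pi(\mu,\nu)$ is induced by a map. Uniqueness follows by averaging, as above.
\end{proof}

\section{Non-existence for general targets}\label{S:counter}

Throughout this section $h=\|\cdot\|_H$. The construction depends on the following data:
\begin{itemize}
\item indices $n_1<n_2<\cdots$, for which we write $\xi_i=\hat e_{n_i}$;
\item numbers $\delta_i>0$ with $\sum_i\delta_i^2\le\ve^2$, and numbers $\omega_i\in\R$;
\item sets $U_i$, each equal to $\R$ or to an open interval with endpoints in $\delta_i(\omega_i+\mathbb Z)$.
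\end{itemize}
Let $K_i=\delta_i(\omega_i+\mathbb Z)\cup(\R\setminus U_i)$. For $a\in\R$, let $a-r_i(a)$ be the point of $K_i$ nearest to $a$, the larger one in case of a tie. Then $|r_i(a)|\le\delta_i/2$, and the nearest point is unique when the inequality is strict. Define
\[
W(x)=\sum_ir_i(\xi_i(x))\,e_{n_i},\qquad u(x)=\|W(x)\|_H,\qquad\theta(x)=\sup_i\frac{2|r_i(\xi_i(x))|}{\delta_i},
\]
and $S_s(x)=x-sW(x)$ for $0\le s\le1$. Moving towards a nearest point does not change that point, so
\begin{equation}\label{E:scale}
W(S_sx)=(1-s)W(x),\qquad\theta(S_sx)=(1-s)\theta(x).
\end{equation}
Let $E$ be the Borel set where $\theta=1$ and the supremum defining $\theta$ is not attained.

\begin{proposition}\label{P:counter}
Let $\mu(E)=1$, and put
\[
\pi=\tfrac12\big((\Id,S_{1/4})_\sharp\mu+(\Id,S_{1/2})_\sharp\mu\big),\qquad\nu=\pi_1 .
\]
Then $\nu\perp\mu$, and $\pi$ is the only optimal plan in $\Pi(\mu,\nu)$.
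\end{proposition}

\begin{proof}
By \eqref{E:scale}, $\theta\in\{3/4,1/2\}$ $\nu$-a.e., so $\nu\perp\mu$.

{\it Step 1.} The function $u$ is Borel and $0\le u\le\ve$. Each $|r_i|$ is $1$-Lipschitz, so $u(x)-u(y)\le\|x-y\|_H$ for all $x,y$. By \eqref{E:scale}, equality holds $\pi$-a.e. Hence $\pi$ is optimal, and every optimal plan is concentrated on the pairs with
\begin{equation}\label{E:calib}
x\in E,\qquad u(x)-u(y)=\|x-y\|_H .
\end{equation}

{\it Step 2.} Let $(x,y)$ satisfy \eqref{E:calib}, and put $w=(x-y)+W(y)\in H$. Then
\[
\|w\|_H\le\|x-y\|_H+\|W(y)\|_H=u(x).
\]
On the other hand, $\xi_i(x)-\xi_i(w)=\xi_i(S_1y)\in K_i$, so $|\xi_i(w)|\ge|r_i(\xi_i(x))|$ for all $i$. Bessel's inequality then gives $\|w\|_H\ge u(x)$. Thus all these inequalities are equalities. Since $x\in E$, the nearest points are unique, and therefore $w=W(x)$. Equality in the triangle inequality gives $x-y=sW(x)$ for some $s\in[0,1]$.

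By \eqref{E:scale}, $s=1-\theta(y)$. If $\theta(y)>0$, which holds $\nu$-a.e., we obtain
\[
x=y+\frac{1-\theta(y)}{\theta(y)}\,W(y).
\]
So an optimal plan is determined by its second marginal, and it equals $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
On $E$ we have $0<u\le\ve$. By Proposition \ref{P:counter}, (1) holds as soon as $\mu(E)=1$.

{\it Step 1: an arbitrary source.} Fix $n_i$ and $\delta_i$, take $U_i=\R$, and let the $\omega_i$ be independent and uniform on $[0,1]$. For each fixed $x$, the numbers $2|r_i(\xi_i(x))|/\delta_i$ are independent and uniform on $[0,1]$, so $x\in E$ almost surely. By Fubini's theorem, $\mu(E)=1$ for almost every choice of $(\omega_i)$.

{\it Step 2: proof of (2).} Let $\mu\ll\gamma$, let the data be any for which $\mu(E)=1$, and let $\beta>0$. Write $\mu=\rho(a,z)\,da\,\gamma_1^\perp(dz)$ on $\R\times\ker P_1$, and set
\[
B=\Big\{(a,z):\int_{j\beta}^a\rho(a',z)\,da'\le\frac12\int_{j\beta}^{(j+1)\beta}\rho(a',z)\,da',\ \ j=\lfloor a/\beta\rfloor\Big\}.
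\]
The measures $\mu\llcorner_B$, $\mu\llcorner_{X\setminus B}$ and $\mu/2$ have the same image under $(a,z)\mapsto(\lfloor a/\beta\rfloor,z)$. The fibres of this map have $H$-diameter $\beta$. So each of the first two measures is joined to $\mu/2$ by a plan of cost at most $\beta/2$. By Theorem \ref{T:1}, these plans can be taken to be induced by maps $D_1$ and $D_2$.

Put $T=S_{1/4}\circ D_1$ on $B$ and $T=S_{1/2}\circ D_2$ on $X\setminus B$. Then $T_\sharp\mu=\nu$, and the cost of $T$ is at most $\I_h(\pi)+\beta$. Hence the infimum in \eqref{E:monge} is $\I_h(\pi)$. A map attaining it would induce an optimal plan different from $\pi$.

{\it Step 3: proof of (3).} Let $\mu=\gamma$. We now take $\omega_i=0$, $U_i=(-1,1)$ and $\delta_i=1/N_i$, with integers $N_i\ge2^i/\ve$ to be chosen in Step 4. We choose the $n_i$ so that $M_d\ge4^i$ for all $d\ge n_i$.

Under $\gamma$ the $\xi_i$ are independent standard Gaussian variables, and ties have probability zero. For $0<\beta<1$, the event $2|r_i(\xi_i)|/\delta_i>1-\beta$ has probability at least $c\beta$, with $c>0$ independent of $i$. The Borel--Cantelli lemma gives $\gamma(E)=1$.

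Fix $s\in\{1/4,1/2\}$. The map $a\mapsto a-sr_i(a)$ is injective and is the identity outside $(-1,1)$. It maps $(-1,1)$ into itself, and there it is piecewise affine with slope $1-s\ge1/2$. So it sends $\gamma_1$ to $f_i\gamma_1$, with $f_i\le2\sqrt e<4$. Under $(S_s)_\sharp\gamma$ the coordinates remain independent. Therefore
\[
(P_d)_\sharp(S_s)_\sharp\gamma\le4^{\#\{i:\,n_i\le d\}}\gamma_d\le M_d\gamma_d .
\]

{\it Step 4: proof of (4).} Choose $c_i>0$ so small that $\hat v=\sum c_i\xi_i$ converges in $X^*$ and $v=\sum c_ie_{n_i}$ converges in $H$. Let $\chi$ be the uniform probability measure on the segment $[0,v]$. Put $\varrho_0=1$ and $\varrho_j=\prod_{i\le j}f_i\circ\xi_i$. Then $\varrho_j\gamma$ is the image of $\gamma$ under $x\mapsto x-s\sum_{i\le j}r_i(\xi_i(x))e_{n_i}$, so $\varrho_j\gamma\to(S_s)_\sharp\gamma$ weakly. By the Cameron--Martin formula, $(\varrho_j\gamma)*\chi=G_j\gamma$, where
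\[
G_j(x)=\int_0^1\varrho_j(x-tv)\,\exp\Big(t\hat v(x)-\frac{t^2}{2}\|v\|_H^2\Big)\,dt .
\]
Note that $\varrho_j(x-tv)=\varrho_{j-1}(x-tv)\,f_j(\xi_j(x)-tc_j)$.

Suppose that $N_1,\dots,N_{j-1}$ have been chosen, and let $N_j\to\infty$. Then $f_j\gamma_1\to\gamma_1$ weakly and $f_j\le4$, so $f_j\to1$ weakly$^*$ in $L^\infty(\R)$. Since $c_j\ne0$, it follows that $G_j(x)\to G_{j-1}(x)$ for every $x$. By Scheff\'e's lemma the convergence also holds in $L^1(\gamma)$. We choose $N_j$ so that $\|G_j-G_{j-1}\|_{L^1(\gamma)}\le2^{-j}$ for both values of $s$.

With this choice $G_j$ converges in $L^1(\gamma)$, and so $\nu*\chi\ll\gamma$. If $A$ is a Borel set with $A+\R v=A$ and $\gamma(A)=0$, then $\nu(A)=(\nu*\chi)(A)=0$. This is (4).
\end{proof}

\begin{remark}
Proposition \ref{P:counter} and Step 1 use only the vectors $e_i$ and the functionals $\hat e_i$. So assertion (1) of Theorem \ref{T:3} also holds for the norm of any infinite dimensional separable Hilbert space $X=H$, which is the setting of \cite{N2}.
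\end{remark}

\section{Notation}\label{S:notation}

\begin{tabbing}
\hspace{3.2cm}\=\kill
$\PP(X)$, $\Pi(\mu,\nu)$ \> Borel probability measures; plans with marginals $\mu,\nu$\\
$\mu\llcorner_A$, $T_\sharp\mu$ \> restriction and image of a measure\\
$h$, $g$ \> cost and secondary cost\\
$\I_f(\pi)$ \> $\int f(y-x)\,\pi(dx\,dy)$\\
$T_t$, $\pi_t$ \> the map $(x,y)\mapsto(1-t)x+ty$; the image of $\pi$ under it\\
$\pi^x$ \> conditional law of $y$ given $x$\\
$\m$, $\gamma$ \> log-concave and Gaussian reference measures\\
$H$, $e_i$, $\hat e_i$, $P_d$ \> Cameron--Martin space, basis and coordinates\\
$\gamma_k$, $\gamma_k^\perp$, $\lambda_k$ \> the factors of $\gamma$; the measure $\Leb^k\otimes\gamma_k^\perp$
\end{tabbing}

\end{document}
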